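\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,bm,mathrsfs}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\f}{\mathfrak f}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Smoothing of limit linear series]{A direct proof of the smoothing theorem for limit linear series on metrized complexes of pseudocompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of He's theorem that, on a metrized complex of pseudocompact type with few edges, general edge lengths and strongly Brill-Noether general components, the smoothable limit linear series are those satisfying the weak glueing condition. A limit linear series of rank $r$ is realized as a single section of a vector bundle of rank $r+1$, and this section is lifted to the generic fiber by Krull's principal ideal theorem. No earlier smoothing theorem or dimension theorem for limit linear series is used.
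\end{abstract}

\section{Introduction}
Eisenbud and Harris \cite{EH} introduced limit linear series on curves of compact type, and proved that a refined series moving in a family of the expected dimension comes from nearby smooth curves. Their theory has been extended to more general nodal curves by Amini and Baker \cite{AB}, using metrized complexes, and by Osserman \cite{Os1}, using twists of a line bundle. In the first setting, smoothing in rank one was studied by Luo and Manjunath \cite{LM}. In the second, Osserman proved a smoothing theorem for curves of pseudocompact type \cite{Os1} and verified its dimension hypothesis for a class of such curves \cite{Os2}. He \cite{He} combined these two results with the comparison of \cite{Os3} to characterize the smoothable Amini-Baker series for this class.

To state the result, let $X_0$ be a curve of pseudocompact type with dual graph $G$, let $\bm n\colon E(G)\to\mathbb Z_{>0}$ be a chain structure, and let $\mathfrak C_{X_0,\bm n}$ be the associated metrized complex. For an integer $d'$ we consider the following conditions.
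\begin{itemize}
\item[(I)] Two vertices of $G$ are joined by at most three edges.
\item[(II)] Let $n_1,\dots,n_m$ be the lengths of the edges joining two adjacent vertices. If $x_i$ are integers with $\sum_i x_in_i=0$, and $x_j$ is the only positive one, then $\sum_i\lfloor x_jn_j/n_i\rfloor>d'$.
\item[(III)] The marked components of $X_0$ are strongly Brill-Noether general.
\end{itemize}

\begin{thm}[{\cite[Theorems 1.1 and 4.8]{He}}]\label{main}
Assume $\mathrm{(I)}$, $\mathrm{(II)}$ and $\mathrm{(III)}$. For a limit linear series $(\D,\HH)$ on $\mathfrak C_{X_0,\bm n}$ of degree $d\le d'$ with $\D$ rational, the following are equivalent:
\begin{itemize}
\item[(1)] $(\D,\HH)$ is smoothable;
\item[(2)] $(\D,\HH)$ satisfies the weak glueing condition.
\end{itemize}
If the series has multidegree $w_0$, then for any tight tuple and any enriched structure these are also equivalent to:
\begin{itemize}
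\item[(3)] $(\D,\HH)$ comes from a pre-limit linear series which lifts to a limit linear series on $(X_0,\bm n)$.
\end{itemize}
\end{thm}

The proof in \cite{He} first identifies Amini-Baker series with pre-limit linear series, by means of reduced divisors, and then lifts the latter to Osserman's series. It then applies the dimension theorem of \cite{Os2}, the smoothing theorem of \cite{Os1}, which rests on linked determinantal loci, and the compatibility of specializations from \cite{Os3}. He and Zhang \cite{HZ} later gave another route to the smoothing step, through the geometry of linked Grassmannians. We use none of these results.

In Section 3 we measure vanishing by the moments of a divisor along the edges. A single identity for these moments takes the place of chip-firing. In Section 4 it gives $(1)\Rightarrow(2)$, with no hypotheses on $(X_0,\bm n)$. For the converse we glue $r+1$ twists of a line bundle, along variable matrices, into one vector bundle on a smoothing family. The limit linear series becomes a section of this bundle on the special fiber. Thus the lower bound on dimension needed for smoothing is just an Euler characteristic. Conditions (I) and (II) make a certain graph a forest, and this together with (III) gives the matching upper bound. Series which are not refined need no separate argument. From the literature we take two basic properties of specialization, the existence of regular smoothings, and the Picard scheme.

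Several of the ideas have earlier sources. Comparing a count of equations with the dimension of the special fiber, and diagonalizing two lattices of sections simultaneously, both go back to Eisenbud and Harris \cite{EH}. Our levels are a reindexing of Osserman's multivanishing orders. The use of (I) and (II) to solve the glueing equations by varying the line bundle is due to Osserman \cite{Os2}; see also \cite[Lemma 4.9]{He}. The use of general points in Lemma \ref{rank} follows \cite[Theorem 5.4]{AB} and \cite[\S3]{He}. Battistella, Carocci and Wise \cite{BCW} interpret limit linear series as vector bundles on a tropical object attached to the curve, a point of view related to our construction.

\subsection{Conventions and Notations.}
Let $R$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $\kappa$. Let $\widetilde K$ be the completed algebraic closure of $K$, with valuation ring $\widetilde R$ and norm $|x|=\exp(-\mathrm{val}(x))$. We put $N=r+1$.

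The curve $X_0$ is connected, proper and nodal over $\kappa$, with smooth components $Z_v$, $v\in V(G)$. It is of \textbf{pseudocompact type}: merging parallel edges of $G$ gives a tree $\overline G$. The points of $Z_v$ lying on other components are its \textbf{marked points}. Let $\Gamma$ be the metric graph defined by $\bm n$, and let $\widetilde X_0$ be obtained by replacing each node of $X_0$ by a chain of $\bm n(\cdot)-1$ projective lines. The components $Z_x$ of $\widetilde X_0$ are indexed by the integer points $x$ of $\Gamma$.

When an edge $e=vv'$ of $\overline G$ is under discussion, $e_1,\dots,e_m$ are the edges of $G$ over it, $n_i$ is the length of $e_i$, and $P_i\in Z_v$, $P_i'\in Z_{v'}$ are the corresponding marked points. A prime on a symbol means that the roles of $v$ and $v'$ are exchanged.

\section{Preliminaries}
\subsection{Limit linear series on metrized complexes.}
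We follow \cite{AB}. The complex $\mathfrak C=\mathfrak C_{X_0,\bm n}$ consists of the curves $Z_v$ and the segments $e_i=[0,n_i]$, with $0$ attached to $P_i$ and $n_i$ to $P_i'$. A divisor $\D$ on $\mathfrak C$ is a finite integral combination of points. It has a part $\D_v$ on each $Z_v$, and an image $\D_\Gamma$ on $\Gamma$. It is \textbf{rational} if $\D_\Gamma$ is supported at rational points.

A rational function $\f$ consists of nonzero functions $\f_v\in\kappa(Z_v)$ and a continuous piecewise linear function $\f_\Gamma$ on $\Gamma$ with integer slopes. The coefficient of $\dv\f$ at a point is the order of $\f_v$ there, if the point is on $Z_v$, plus the outgoing slopes of $\f_\Gamma$ along the segments through the point.

Let $\HH=(H_v)_v$ be a collection of $N$-dimensional subspaces $H_v\subset\kappa(Z_v)$. Call $\f$ a \textbf{section} of $(\D,\HH)$ if $\f_v\in H_v$ for all $v$ and $\D+\dv\f\ge0$. The pair is a \textbf{limit linear series} of rank $r$ and degree $d=\deg\D$ if for each effective divisor $\mathcal E$ of degree $r$ some section satisfies $\D+\dv\f\ge\mathcal E$. For any rational function $\f$, the pair $(\D+\dv\f,(H_v/\f_v)_v)$ is \textbf{equivalent} to $(\D,\HH)$.

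Suppose that $\mathfrak C$ is the complex of a strongly semistable model over $\widetilde R$ of a smooth curve $X$. A point of $X(\widetilde K)$ specializes to its reduction if this is a smooth point, and otherwise to its retraction, an interior point of an edge. So the specialization $\tau(D)$ of a divisor avoids the marked points. Each $v$ gives a norm $|\cdot|_v$ on $\widetilde K(X)$, and functions of norm at most one reduce to $\kappa(Z_v)$. A function $s\ne0$ specializes to a function $\tau(s)$ on $\mathfrak C$. Its $\Gamma$-part takes the value $\log|s|_v$ at $v$, and its $Z_v$-part is the reduction of a scalar multiple of $s$ of norm one. We use two facts.
\begin{itemize}
\item[(S1)] $\tau(\dv s)=\dv\tau(s)$ \cite[Theorem 4.5]{AB}.
\item[(S2)] The reduction to $Z_v$ of an $N$-dimensional space of functions has dimension $N$ \cite[Lemma 4.3]{AB}.
\end{itemize}
A limit linear series is \textbf{smoothable} if, for some such model and some $N$-dimensional $V\subset H^0(X,\mathscr O(D))$, it is equivalent to the pair formed by $\tau(D)$ and the reductions of $V$.

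\subsection{Strongly Brill-Noether general curves.}
Of this notion \cite[Definition 3.2]{Os2} we need only the following special case, in degrees at most $d$. For each edge $e$ of $\overline G$ at $v$, take a chain $0=D^e_0<D^e_1<\cdots$ of divisors with $\deg D^e_j=j$, supported on the marked points of $Z_v$ over $e$. For a linear series $(L,V)$ of rank $r$ on $Z_v$, let $b^e_l$ be the largest $j$ with $\dim V(-D^e_j)\ge N-l$, for $0\le l\le r$. Condition (III) implies that the series of a given degree with given numbers $b^e_l$ form a family of dimension at most
\begin{equation}\label{BN}
g(Z_v)+N(\chi(L)-N)-\sum_e\sum_l(b^e_l-l).
\end{equation}
(For $r=0$ this holds on every curve.)

\section{The weak glueing condition}
Fix a limit linear series $(\D,\HH)$ of rank $r$ and degree $d$, and an edge $e=vv'$ of $\overline G$. The \textbf{moments} of $\D$ along the closed segment $e_i$ are
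$$\epsilon_i=\epsilon_i(\D)=\sum_{x\in[0,n_i]}(n_i-x)\D(x),\qquad \epsilon_i'=\epsilon_i'(\D)=\sum_{x\in[0,n_i]}x\,\D(x).$$
Thus $\epsilon_i+\epsilon_i'=n_i\deg(\D|_{e_i})$. For a rational function $\f$ put $y(\f)=\f_\Gamma(v)-\f_\Gamma(v')$. A piecewise linear function on $[0,n_i]$ increases by $n_i$ times its initial slope, plus $n_i-x$ times the jump of its slope at each $x$. Hence
\begin{equation}\label{moment}
\begin{aligned}
\epsilon_i(\D+\dv\f)&=n_i\ord_{P_i}\f_v+\epsilon_i-y(\f),\\
\epsilon'_i(\D+\dv\f)&=n_i\ord_{P'_i}\f_{v'}+\epsilon'_i+y(\f).
\end{aligned}
\end{equation}

Define the \textbf{level} of $h\in\kappa(Z_v)$ along $e$ by
$$\lev(h)=\min_i\,(n_i\ord_{P_i}h+\epsilon_i).$$
By \eqref{moment}, every section $\f$ satisfies
\begin{equation}\label{section}
\lev(\f_v)\ge y(\f),\qquad \lev'(\f_{v'})\ge-y(\f).
\end{equation}
For $y\in\mathbb R$ put
$$E(y)=\sum_i\Big\lceil\frac{y-\epsilon_i}{n_i}\Big\rceil P_i,\qquad S_y=\{i: y-\epsilon_i\in n_i\mathbb Z\}.$$
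Then $\lev(h)\ge y$ means that $\dv h\ge E(y)$ at the points $P_i$. In that case let $\ini_y(h)\in\kappa^{S_y}$ be the vector of coefficients of $h$ in the orders $(y-\epsilon_i)/n_i$, with respect to fixed local parameters. It vanishes exactly when $\lev(h)>y$. Since $S'_{-y}=S_y$, the map $\ini'_{-y}$ also takes values in $\kappa^{S_y}$.

Let $H_v^y\subset H_v$ be the subspace of functions of level at least $y$. Define $a_0\le\dots\le a_r$ by letting $a_l$ be the largest $y$ with $\dim H_v^y\ge N-l$, and define $H_{v'}^y$ and $a_l'$ symmetrically.

\begin{defn}\label{weak}
Put $g_y=\#\{l:a_l=y=-a'_{r-l}\}$. The series satisfies the \textbf{weak glueing condition} if for every $e$ and $y$ there are subspaces
$$W\subset\ini_y(H_v^y),\qquad W'\subset\ini'_{-y}(H_{v'}^{-y})$$
of dimension $g_y$ such that $\dim(W\cap O)=\dim(W'\cap O)$ for each orbit $O$ of the diagonal torus in $\kappa^{S_y}$.
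\end{defn}

An orbit consists of the vectors with a given support, so the same supports occur in $W$ and $W'$. By \eqref{moment}, passing to an equivalent pair shifts the levels on the two sides of $e$ by opposite constants, and changes initial vectors by invertible diagonal matrices. Scaling $\Gamma$ scales the levels. Neither operation affects the condition. We check in Proposition \ref{compare} that it is the condition of \cite{He}.

\begin{ex}
In \cite[Example 4.11]{He} one has $(n_1,n_2)=(2,1)$ and all moments are zero. The space $H_v$ has a basis with orders $(1,0)$ and $(1,1)$ at $(P_1,P_2)$, and $H_{v'}$ has a basis with orders $(0,-1)$ and $(0,0)$. So $(a_0,a_1)=(0,1)$, $(a'_0,a'_1)=(-1,0)$ and $g_0=1$. The initial vectors at level $0$ have supports $\{2\}$ and $\{1,2\}$, and the condition fails.
\end{ex}

Let $c$ be a real function on ordered pairs of adjacent vertices. We write $\D_v[c]$ for the divisor on $Z_v$ which agrees with $\D_v$ away from the marked points, and with $-E(c(v,v'))$ at the marked points over each edge $vv'$. Let $c_0(v,v')=-a'_r$.

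\begin{lem}\label{rank}
\begin{itemize}
\item[(1)] $H_v$ is spanned by the $Z_v$-parts of sections of $(\D,\HH)$.
\item[(2)] $a_l+a'_{r-l}\ge0$ for all $l$.
\item[(3)] $H_v\subset H^0(Z_v,\mathscr O(\D_v[c_0]))$, and $\deg\D_v[c_0]\le d$.
\item[(4)] $\sum_i\lfloor(a_r-a_0)/n_i\rfloor\le d$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Take $N$ general points of $Z_v$. For each of them there is a section $\f$ with $\f_v$ vanishing at the other $r$. These $N$ functions form a basis of $H_v$.

(2) Take a section vanishing at $r-l$ general points of $Z_v$ and $l$ general points of $Z_{v'}$. The elements of $H_v$ of level greater than $a_l$ form a space of dimension at most $r-l$, so $\lev(\f_v)\le a_l$. Likewise $\lev'(\f_{v'})\le a'_{r-l}$. Now add the inequalities \eqref{section}.

(3) The inclusion follows from (1) and from $a_0\ge-a'_r$. Let $c$ be the antisymmetric function which agrees with $c_0$ on the pairs pointing away from $v$ in the tree $\overline G$. Since
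$$\lfloor(\epsilon_i-y)/n_i\rfloor+\lfloor(\epsilon_i'+y)/n_i\rfloor\le\deg(\D|_{e_i})$$
for every $y$, we have $\sum_u\deg\D_u[c]\le d$. For $u\ne v$, an element of $H_u$ of maximal level along the edge leading to $v$ is a nonzero section of $\mathscr O(\D_u[c])$. So these degrees are nonnegative, and $\D_v[c]=\D_v[c_0]$ has degree at most $d$.

(4) An element of level $a_r$ is a nonzero section of $\mathscr O(\D_v[c_0]-E(a_r)+E(a_0))$. Hence $\deg(E(a_r)-E(a_0))\le d$, and this degree is at least the given sum.
\end{proof}

The next lemma contains our only use of (I) and (II).

\begin{lem}\label{bases}
Assume $\mathrm{(I)}$, $\mathrm{(II)}$, $d\le d'$, that $\D$ is rational, and that the weak glueing condition holds. Then for each $e=vv'$ there are bases $(h_l)$ of $H_v$ and $(h_l')$ of $H_{v'}$, rational numbers $y_l$, subsets $I_l\subset S_{y_l}$, and a total order on each $S_y$, with the following properties.
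\begin{itemize}
\item[(a)] $\lev(h_l)=a_l\ge y_l$ and $\lev'(h'_l)=a'_{r-l}\ge-y_l$. Both $\ini_{y_l}(h_l)$ and $\ini'_{-y_l}(h'_l)$ have support $I_l$, which is nonempty unless $S_{y_l}$ is empty.
\item[(b)] Call the first element of $I_l$ the \textbf{pivot} of $l$. Each element of $S_{y_l}\setminus I_l$ after the pivot of $l$ is the pivot of some $k$ with $y_k=y_l$.
\item[(c)] The bipartite graph $B_e$ on $\{0,\dots,r\}\sqcup\{1,\dots,m\}$, in which $l$ is joined to the elements of $I_l$, is a forest.
\end{itemize}
\end{lem}
\begin{proof}
Fix $y$ with $g_y>0$, and take $W,W'$ as in Definition \ref{weak}. As $|S_y|\le3$, the space $W$ is everything, a line or a hyperplane. We choose a basis of $W$ and an order on $S_y$ accordingly. In the first case take the unit vectors $\delta_i$. For a line take a generator and put its support last. For a hyperplane $\sum\alpha_ix_i=0$ put the support of $\alpha$ first, let $j$ be the last element of that support, and take the vectors $\delta_i-(\alpha_i/\alpha_j)\delta_j$ for $i\ne j$. In each case the pivots are distinct, (b) holds, and at most one element of $S_y$ lies in more than one support.

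Choose vectors of $W'$ with the same supports. They are independent, having distinct pivots. Lift the two families to functions $h_l,h_l'$, indexed by the $l$ counted by $g_y$, and put $y_l=y$ for these $l$. Having done this for all $y$, complete to bases with $\lev(h_l)=a_l$ and $\lev'(h'_l)=a'_{r-l}$. For the remaining $l$ we have $-a'_{r-l}<a_l$ by Lemma \ref{rank}(2). Choose a rational $y_l$ strictly between these numbers with $S_{y_l}=\emptyset$. This gives (a) and (b).

Suppose $B_e$ has a cycle. The numbers $y_l$ along it are not all equal, because on a single level at most one $i$ is shared. When the cycle passes from one $l$ to the next through $i$, the number $y_l$ changes by $x_in_i$ with $x_i\in\mathbb Z$. Put $x_i=0$ for $i$ off the cycle. Then $\sum x_in_i=0$, and the $x_i$ are not all zero. There are at most three of them, so after possibly reversing the cycle exactly one, say $x_j$, is positive. But $x_jn_j\le a_r-a_0$, so Lemma \ref{rank}(4) contradicts (II).
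\end{proof}

We will use (c) in the following form, which is proved by propagating values from one vertex of each component of $B_e$.
\begin{itemize}
\item[(F)] Any family of nonzero constants indexed by the edges $(l,i)$ of $B_e$ can be written as $(\theta_l/\lambda_i)$ with $\theta_l,\lambda_i\in\kappa^\times$.
\end{itemize}

The rest of this section translates into the language of \cite[\S\S2--3]{He} and deals with statement (3). The proofs of Theorems \ref{necessary} and \ref{sufficient} do not depend on it.

Suppose $\D$ is \textbf{of multidegree} $w_0$. This means that on each open edge it is zero or a single integer point, and $\D_\Gamma$ is the divisor corresponding to $w_0$. A \textbf{twist} $w$ of $w_0$ is a divisor $\D_\Gamma+\dv f$ of the same shape with $f$ integer-valued on $V(G)$; twisting at $u$ adds $1$ to $f(u)$. Put $c_w(u,u')=f(u)-f(u')$. For divisors of this shape the coefficient of $P_i$ is $\lfloor\epsilon_i/n_i\rfloor$. So by \eqref{moment} the twist replaces $\D_u$ by $\D_u[c_w]$.

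The twist is \textbf{concentrated} on $v$ if $V(G)$ has an ordering beginning with $v$ such that, for each $u\ne v$, the degree of $\D_u[c_w]$ becomes negative when $c_w(u,u')$ is increased by $1$ for all earlier neighbors $u'$. A \textbf{tight tuple} consists of twists $w_v$ concentrated on $v$ such that, for each $e=vv'$, the functions $c_{w_v}$ and $c_{w_{v'}}$ differ only on $e$, and $b=c_{w_{v'}}(v,v')-c_{w_v}(v,v')\ge0$. Put $\mathscr L_v=\mathscr O(\D_v[c_{w_v}])$. By construction, the map $\mathfrak F$ of \cite[Definition 3.7]{He} sends a pre-limit linear series to the class of $(\D,\HH)$ exactly when it has the form $(\mathscr L_v,H_v)_v$ for a representative of multidegree $w_0$.

\begin{prop}\label{compare}
The tuple $(\mathscr L_v,H_v)_v$ is a pre-limit linear series, and its weak glueing condition in the sense of \cite[Definition 3.3]{He} is that of Definition \ref{weak}. Under $\mathrm{(I)}$, $\mathrm{(II)}$ and $d\le d'$, for any enriched structure, it lifts to a limit linear series if and only if this condition holds.
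\end{prop}
\begin{proof}
Let $f$ define $w_v$, and let $\f$ be a section. Let $u$ be the first vertex, in the ordering for $w_v$, at which $\f_\Gamma-f$ attains its maximum over $V(G)$. By \eqref{section}, the level of $\f_u$ along each edge $uu'$ is at least $c_{w_v}(u,u')$, and strictly greater if $u'$ is earlier. Levels are integers here, so concentration forces $u=v$. By Lemma \ref{rank}(1) we get $H_v\subset H^0(\mathscr L_v)$.

Put $\beta=c_{w_v}(v,v')$. The twisting divisors of \cite[\S2.2]{He} are $D_j^{e,v}=E(\beta+j)-E(\beta)$ and $D_{b-j}^{e,v'}=E'(-\beta-j)-E'(-\beta-b)$. With $y=\beta+j$ we therefore have
$$H_v(-D_j^{e,v})=H_v^{y},\qquad H_{v'}(-D_{b-j}^{e,v'})=H_{v'}^{-y}.$$
So the multivanishing inequality defining pre-limit linear series is Lemma \ref{rank}(2), and the two weak glueing conditions read the same.

Fix an enriched structure, and let $L$ be a line bundle on $\widetilde X_0$ of multidegree $w_0$ with $L|_{Z_v}\cong\mathscr O(\D_v)$. Its glueing isomorphisms are invertible diagonal matrices $\gamma_y$ on $\kappa^{S_y}$, the $i$-th entry being given by a twist of $L$ which is trivial on the chain over $e_i$. By definition \cite[Definitions 2.15 and 3.2]{He}, the tuple lifts if, for some $L$ and every $e$, there are bases of levels $a_l$ and $a'_{r-l}$ such that
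$$\ini'_{-y}(h_l')=\gamma_y\ini_y(h_l)\quad\text{whenever } a_l=y=-a'_{r-l}.$$
This implies weak glueing, since $\gamma_y$ preserves torus orbits. Conversely, take the bases of Lemma \ref{bases}. Rescaling the glueing of $L$ at $P_i$ by $\lambda_i$ multiplies the $i$-th entry of every $\gamma_y$ by $\lambda_i$. By (F), doing so and rescaling the $h_l'$ solves all the equations.
\end{proof}

In \cite[Definition 3.14]{He} the condition is extended to rational $\D$ by scaling and equivalence. So it agrees with Definition \ref{weak} in that case too.

\section{Smoothing of limit linear series on metrized complexes}
We begin with necessity, which holds for every $(X_0,\bm n)$ of pseudocompact type.

\begin{thm}\label{necessary}
A smoothable limit linear series satisfies the weak glueing condition.
\end{thm}
\begin{proof}
We may assume that $(\D,\HH)$ is the specialization of $(D,V)$. Fix $e=vv'$. By (S2), lifts of a basis of $H_v$ form an $\widetilde R$-basis of the unit ball of $|\cdot|_v$ in $V$, and likewise for $v'$. Apply the Smith normal form over the valuation ring $\widetilde R$ to these two lattices. We get a basis $(s_l)$ of the first, and scalars $t_l$, such that $(s_l/t_l)$ is a basis of the second. We may assume that $y_l=\mathrm{val}(t_l)$ is nondecreasing and that $t_l$ depends only on $y_l$. Let $(h_l)$ and $(h_l')$ be the reductions of the two bases.

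Fix $y$, and let $J=\{l:y_l=y\}$. For $0\ne\xi\in\kappa^J$ lift $\xi$ to $\tilde\xi\in\widetilde R^J$ and put $s=\sum\tilde\xi_ls_l$. Then $y(\tau(s))=y$, and the parts of $\tau(s)$ on $Z_v$ and $Z_{v'}$ are $h=\sum\xi_lh_l$ and $h'=\sum\xi_lh_l'$. By (S1), the divisor $\D+\dv\tau(s)$ is effective and avoids the marked points. So its two moments along $e_i$ are both zero or both positive. By \eqref{moment} this says that $\lev(h)\ge y$, that $\lev'(h')\ge-y$, and that $\ini_y(h)$ and $\ini'_{-y}(h')$ have the same support.

In particular $a_l\ge y_l$ and $a'_{r-l}\ge-y_l$ for all $l$, so the indices counted by $g_y$ lie in $J$. The maps $\xi\mapsto\ini_y(h)$ and $\xi\mapsto\ini'_{-y}(h')$ have a common kernel, say of dimension $k$. The elements of $H_v$ of level greater than $y$ form a space of dimension at least $k+\#\{l:y_l>y\}$. Hence $a_l>y$ for the last $k$ indices in $J$, and $g_y\le|J|-k$. Choose a $g_y$-dimensional subspace of $\kappa^J$ meeting the kernel trivially. Its two images $W$ and $W'$ are isomorphic by a map preserving supports, as required.
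\end{proof}

\begin{thm}\label{sufficient}
Assume $\mathrm{(III)}$. Let $(\D,\HH)$ be a limit linear series with $\D$ rational which has bases as in Lemma \ref{bases} at every edge of $\overline G$. Then $(\D,\HH)$ is smoothable.
\end{thm}
\begin{proof}
\emph{Step 1: the parameter space.} A divisor on an open edge is cut out by a piecewise linear function vanishing at both ends if its moment is divisible by the length. So, after passing to an equivalent pair, we may assume that $\D$ is zero or a single point on each open edge. Adjusting the functions on the $Z_v$, we may also assume that $\D$ avoids the marked points. Then $0\le\epsilon_i<n_i$. Adjoin a root of $t$ to $K$ and renormalize the valuation, which scales $\Gamma$, so that all $\epsilon_i$ and $y_l$ are integers.

By \cite[Theorem B.2]{Ba} there is a regular, flat and proper curve $\mathfrak X$ over $R$ with smooth generic fiber and special fiber $\widetilde X_0$. Contracting the chains and extending scalars to $\widetilde R$ gives a model with metrized complex $\mathfrak C$.

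For each $v$ choose a section of $\mathfrak X$ through $Z_v$. Let $\mathcal P$ be the scheme of line bundles on $\mathfrak X$ of multidegree $\D_\Gamma$, trivialized along these sections. It is a torus torsor over a translate of $\mathrm{Pic}^0_{\mathfrak X/R}$. So it is smooth of finite type over $R$, and it carries a universal bundle $\mathscr L$ \cite[\S8.1 and \S9.4]{BLR}. Its special fiber $\mathcal P_0$ is a torus torsor over $\prod_v\mathrm{Pic}^{\deg\D_v}(Z_v)$. Put
$$T=\mathcal P\times_R\prod_{(e,v)}\mathrm{GL}_N,$$
with one matrix $M_{e,v}$ for each edge $e$ of $\overline G$ and each endpoint $v$ of $e$. Let $T_0$ be the special fiber of $T$.

\smallskip
\emph{Step 2: the vector bundle.} Orient $\overline G$. Let $U_v\subset\mathfrak X\times_RT$ be the complement of all special components except $Z_v$. For $e=vv'$ let $U_e$ be the complement of all except $Z_v$, $Z_{v'}$ and the chains over $e$. For an integer $y$ write $y-\epsilon_i=k_in_i-\eta_i$ with $k_i\in\mathbb Z$ and $0\le\eta_i<n_i$. On $e_i=[0,n_i]$ set
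$$\phi_y(x)=k_ix+\max(0,x-n_i+\epsilon_i)-\max(0,x-n_i+\eta_i).$$
This function is $0$ at $v$ and $y$ at $v'$. Its outgoing slopes there are the coefficients of $E(y)$ and $E'(-y)$. On $U_e$ consider the line bundle
$$\mathscr L_y=\mathscr L\Big(-\sum_x\phi_y(x)Z_x\Big).$$
It equals $\mathscr L$ on $U_v$ and $t^y\mathscr L$ on $U_{v'}$. It restricts to $\mathscr L|_{Z_v}(-E(y))$ on $Z_v$ and, after division by $t^y$, to $\mathscr L|_{Z_{v'}}(-E'(-y))$ on $Z_{v'}$.

Twisting lowers the degree on a component of a chain by the jump of the slope of $\phi_y$. So it removes the point of $\D$ from $e_i$, and creates one at $n_i-\eta_i$ if $\eta_i>0$. Thus if $i\in S_y$, the bundle $\mathscr L_y$ is trivial on the (possibly empty) chain over $e_i$, and identifies the fibers at $P_i$ and $P_i'$ by an isomorphism $\gamma_{y,i}$. If $i\notin S_y$, it has degree one on one component of the chain and zero on the others. Then any values at the two ends extend uniquely over the chain.

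Since $\overline G$ is a tree, there are matrices $A_v\in\mathrm{GL}_N(\mathscr O_T[1/t])$ such that
$$M_{e,v'}A_{v'}=\mathrm{diag}(t^{-y_l})\,M_{e,v}A_v\qquad\text{for every oriented edge } e=vv'.$$
Let $\mathscr E$ be the sheaf of column vectors $s\in\mathscr L^{\oplus N}[1/t]$ such that
$$A_vs\in\mathscr L^{\oplus N}\ \text{ on each } U_v,\qquad M_{e,v}A_vs\in\bigoplus_l\mathscr L_{y_l}\ \text{ on each }U_e.$$
These conditions agree on overlaps, so $\mathscr E$ is a vector bundle of rank $N$ on $\mathfrak X\times_RT$.

Consider a point of $T_0$, with line bundle $L$. A section $s$ of $\mathscr E$ over this point is determined by the restrictions $\sigma_v$ of $A_vs$. Each $\sigma_v$ is a vector of $N$ rational sections of $L|_{Z_v}$, regular away from the marked points. For $e=vv'$ write $(u_l)=M_{e,v}\sigma_v$ and $(u_l')=M_{e,v'}\sigma_{v'}$. By the preceding description, the only conditions on the $\sigma_v$ are the following, for all $e$ and $l$.
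\begin{itemize}
\item[(V)] $u_l$ is a section of $L|_{Z_v}(-E(y_l))$ near the $P_i$, and $u_l'$ is a section of $L|_{Z_{v'}}(-E'(-y_l))$ near the $P_i'$.
\item[(G)] $u_l'(P_i')=\gamma_{y_l,i}\,u_l(P_i)$ for $i\in S_{y_l}$, the values being taken in these twisted bundles.
\end{itemize}
Let $p=\sum_{e,l}|I_l|$ and $q=\sum_{e,l}|S_{y_l}\setminus I_l|$. There are $p+q$ equations in (G), so $\mathscr E$ has fiberwise Euler characteristic
$$\chi=\sum_v\chi_v-p-q,\qquad\text{where}\quad\chi_v=\chi(\mathscr E|_{Z_v})=N\chi(\mathscr O(\D_v))-\sum_{e\ni v}\sum_l\deg E(y_l).$$
Here and below, $E(y_l)$ is replaced by $E'(-y_l)$ when $v$ is the head of $e$.

Let $\Sigma\to T$ be the scheme of sections of $\mathscr E$ on the fibers. For a sufficiently ample horizontal divisor $\Delta$, it is the kernel of the map of vector bundles on $T$ obtained by pushing forward $\mathscr E(\Delta)\to\mathscr E(\Delta)|_\Delta$. Their ranks differ by $\chi$. By Krull's theorem, at every closed point $z$ of the special fiber $\Sigma_0$,
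\begin{equation}\label{lower}
\dim\mathscr O_{\Sigma,z}\ge1+\dim T_0+\chi.
\end{equation}

\smallskip
\emph{Step 3: the vanishing conditions.} Let $\Omega$ be the variety parametrizing a point of $T_0$ together with vectors $\sigma_v$, each with linearly independent entries, such that (V) holds and, for $i\in S_{y_l}$, each of $u_l(P_i)$ and $u'_l(P'_i)$ is nonzero exactly when $i\in I_l$. We do not impose (G). We claim that
\begin{equation}\label{omega}
\dim\Omega\le\dim T_0+\sum_v\chi_v-2q.
\end{equation}

Fix $v$ and put $L_v=L|_{Z_v}(\D_v[c_0]-\D_v)$. This bundle has degree at most $d$ by Lemma \ref{rank}(3). By (V) and (a), the entries of $\sigma_v$ span an $N$-dimensional space $V\subset H^0(L_v)$. Take an edge $e=vv'$ with tail $v$; the other case is symmetric. Then $u_l\in V(-F_l)$, where
$$F_l=E(y_l)-E(c_0(v,v'))+\sum_{i\in S_{y_l}\setminus I_l}P_i.$$
Define $F_l^-\le F_l$ by keeping in the last sum only the $i$ before the pivot of $l$. The effective divisors $F_l^-$ are totally ordered, so they belong to a chain $D^e_\bullet$ as in \S2.2. For the present count, renumber so that $F_0^-\le\dots\le F_r^-$.

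As $u_l,\dots,u_r\in V(-F_l^-)$, we have $b^e_l\ge\deg F_l^-$. Since $\dim V(-D^e_{b^e_l})=N-l$, it follows that
$$\dim V(-F_l^-)\le N-l+b_l^e-\deg F_l^-.$$
By (b), each point of $F_l-F_l^-$ corresponds to the pivot of some $k$ with $y_k=y_l$, and $u_k\in V(-F_l^-)$. The values of these $u_k$ at these points form an invertible triangular matrix. So the points impose independent conditions, and
$$\dim V(-F_l)\le N-\deg F_l+(b^e_l-l).$$

Now fix the numbers $b^e_l$, for which there are finitely many possibilities. The number of parameters for $(L_v,V)$ is bounded by \eqref{BN}. The basis $\sigma_v$ depends on $N^2$ parameters. Choosing $M_{e,v}$ amounts to choosing the basis $(u_l)$, which depends on at most $N^2-\sum_l\deg F_l+\sum_l(b^e_l-l)$ parameters. The terms $b_l^e-l$ cancel, and the total at $v$ is at most
$$g(Z_v)+N\chi(L_v)+\sum_{e\ni v}\Big(N^2-\sum_l\deg F_l\Big)=g(Z_v)+\chi_v+\sum_{e\ni v}\Big(N^2-\sum_l|S_{y_l}\setminus I_l|\Big).$$
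Sum over $v$, and add $\dim\mathcal P_0-\sum_vg(Z_v)$ for the choice of a point of $\mathcal P_0$ with given restrictions to the $Z_v$. This gives \eqref{omega}.

\smallskip
\emph{Step 4: the glueing conditions.} The ratios $u'_l(P_i')/\gamma_{y_l,i}u_l(P_i)$ for $i\in I_l$ define a morphism $\Omega\to\mathbb G_m^p$. Let a torus act on $\Omega$ by scaling the $l$-th row of $M_{e,v'}$ by $\theta_l$ and the glueing of $L$ at $P_i$ by $\lambda_i$, independently for each $e=vv'$. This multiplies the ratios by $\theta_l/\lambda_i$. By (F) the action on $\mathbb G_m^p$ is transitive. Hence all fibers are isomorphic, and the fiber $\Omega_1$ over the identity meets every orbit and has dimension $\dim\Omega-p$. Points of $\Omega_1$ satisfy (G), so $\Omega_1\subset\Sigma_0$.

By (a), the given series defines a point of $\Omega$. Namely, take $L$ with $L|_{Z_v}\cong\mathscr O(\D_v)$, take any basis $\sigma_v$ of $H_v$, and choose the matrices so that $u_l=h_l$ and $u_l'=h_l'$. Move this point into $\Omega_1$ by the torus, and call the result $z$. This changes neither $L|_{Z_v}$ nor $\sigma_v$.

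Near $z$, the set $\Omega_1$ is cut out of $\Sigma_0$ by the $q$ equations $u_l(P_i)=0$ for $i\in S_{y_l}\setminus I_l$. Indeed, (G) then forces $u'_l(P_i')=0$, and the other conditions defining $\Omega$ are open. By Krull's theorem and \eqref{omega},
\begin{equation}\label{upper}
\dim\mathscr O_{\Sigma_0,z}\le\dim\Omega-p+q\le\dim T_0+\chi.
\end{equation}

\smallskip
\emph{Step 5: lifting.} Divide $\widehat{\mathscr O}_{\Sigma,z}$ by lifts of a system of parameters of $\mathscr O_{\Sigma_0,z}$. The quotient is finite over $R$, and it has positive dimension by \eqref{lower} and \eqref{upper}. So it admits an $R$-homomorphism to $\widetilde R$, which gives an $\widetilde R$-point of $\Sigma$ through $z$. We obtain a line bundle $\mathcal L$ on $\mathfrak X_{\widetilde R}$, matrices $A_v\in\mathrm{GL}_N(\widetilde K)$, and a vector $s$ of $N$ sections of $\mathcal L$ on the generic fiber, such that $A_vs$ reduces to $\sigma_v$ for every $v$. The entries of $s$ therefore span an $N$-dimensional space $V$.

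Choose a rational section $s_0$ of $\mathcal L$ which is a generator at all nodes and generic points of $\widetilde X_0$. Let $D$ be its divisor on the generic fiber. Let $\f_v$ be $s_0|_{Z_v}$, viewed as a rational function through $\mathcal L|_{Z_v}\cong\mathscr O(\D_v)$, and let $\f_\Gamma=0$. The points of $D$ reducing to $Z_v$ specialize to $\D_v+\dv\f_v$. Those reducing to a component $Z_x$ of a chain specialize to $x$, with total multiplicity $\deg\mathcal L|_{Z_x}=\D(x)$. So $\tau(D)=\D+\dv\f$. The space $V/s_0\subset H^0(\mathscr O(D))$ reduces to $H_v/\f_v$ on each $Z_v$. Hence its specialization is equivalent to $(\D,\HH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{necessary} gives $(1)\Rightarrow(2)$. Lemma \ref{bases} and Theorem \ref{sufficient} give $(2)\Rightarrow(1)$. Proposition \ref{compare} gives $(2)\Leftrightarrow(3)$.
\end{proof}

\begin{rem}
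Suppose that $\D$ is rational and that every $S_y$ has at most one element. Then the weak glueing condition is automatic. The construction in Lemma \ref{bases} also works without (I) and (II), since each $l$ has at most one neighbor in $B_e$. So Theorem \ref{sufficient} also recovers \cite[Theorem 4.4]{He}, which allows any number of edges and any degree.
\end{rem}

\end{document}
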